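\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\tha}{\tfrac12}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact supports and uniform tails for the distributions\\ of quadratic Weyl sums with rational parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

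\begin{document}
\maketitle

\begin{abstract}
Let $S_N=\sum_{n=1}^N\exp[2\pi i((\frac12n^2+\beta n)x+\alpha n)]$, where $(\alpha,\beta)\in\Q^2$ has denominator $q$ and $x$ is random. Cellarosi and Osman showed that the limit law of $S_N/\sqrt N$ either has compact support or has a tail asymptotic to $\mathcal T(q)R^{-4}$. We prove that both cases are governed by the radius $R_q=K\sqrt{\operatorname{lcm}(2,q)}$, where $K=1.1706\ldots$ is the overshoot of the Fresnel integral. In the compact case, for every $q\ge10$, the support is exactly the disc of radius $R_q$, and the mass outside radius $R$ has order $R^{-6}(1-R/R_q)^{7/2}$. In the heavy tailed case the asymptotic holds for $R\ge R_q$, uniformly in $q$, with relative error $O(R^{-3})$. This range is optimal, and so is the error term for all large $q$. We also give a tail formula, uniform over $\Q^2$, which describes the passage from the law $R^{-6}$ of irrational parameters to the two rational laws.
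\end{abstract}

\tableofcontents

\section{Introduction}

Put $\e(z)=e^{2\pi iz}$. We study the sums
\begin{equation}
S_N(x;\alpha,\beta)=\sum_{n=1}^N\e\big((\tha n^2+\beta n)x+\alpha n\big)
\end{equation}
for fixed $\alpha,\beta$, when $x$ is drawn from an absolutely continuous probability measure $\lambda$ on $\R$. For $\alpha=\beta=0$, limit laws for $S_N/\sqrt N$ go back to Jurkat--Van Horne \cite{JVH} and Marklof \cite{M}, and the mass outside radius $R$ is asymptotic to $\frac{4\log2}{\pi^2}R^{-4}$. For $(\alpha,\beta)\notin\Q^2$, Cellarosi--Marklof \cite{CM} found the tail $\frac6{\pi^2}R^{-6}$. Cellarosi--Griffin--Osman \cite{CGO} obtained the relative error $O_\varepsilon(R^{-2+\varepsilon})$ in both cases. For sums in several variables see Griffin--Marklof--Osman \cite{GMO}. General rational pairs were treated by Cellarosi--Osman \cite{CO}, whose terminology we use.

\begin{defin}
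The \emph{denominator} of $(\alpha,\beta)\in\Q^2$ is the least $q\ge1$ with $q\alpha,q\beta\in\Z$. We write $(\alpha,\beta)\in\mathscr C(q)$ if $q\equiv2\bmod4$ and $q\alpha,q\beta$ are both odd, and $(\alpha,\beta)\in\mathscr H(q)$ otherwise. We set $q^*=\operatorname{lcm}(2,q)$.
\end{defin}

For $r\ge1$, the variables $\frac1N|S_N\overline{S_{\lfloor rN\rfloor}}|$ converge in law to a limit that does not depend on $\lambda$ \cite[\S4.2]{CO}. Let $P(R;r)$ be the mass of $(R^2,\infty)$ under this limit, and let $P(R)=P(R;1)$. According to \cite[\S7]{CO}, a pair in $\mathscr C(q)$ has $P(R;r)=0$ for all large $R$. We denote by $R_0(q,r)$ the least such $R$. A pair in $\mathscr H(q)$ has
\begin{equation}\label{old}
P(R;r)=\mathcal T(q;r)R^{-4}\big(1+O_{q,r,\varepsilon}(R^{-2+\varepsilon})\big),\qquad
\mathcal T(q;r)=\frac{C(q)D_{\rm rat}(r)}{\pi^2}.
\end{equation}
Here $D_{\rm rat}(r)=\int_\R|\int_0^1\e(\frac12tw^2)\de w\int_0^r\e(\frac12tw^2)\de w|^2\de t$, and $D_{\rm rat}(1)=2\log2$. If $q=2^kq'$ with $q'$ odd, then $C(q)=2/\psi(q')$ for $k\le1$ and $C(q)=2^{1-k}/\psi(q')$ for $k\ge2$, where $\psi(n)=n\prod_{p\mid n}(1+\frac1p)$. We put $\mathcal T(q)=\mathcal T(q;1)$.

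In both cases the argument of \cite{CO} requires $R\gg q^2$. It does not determine the size of the support, or the point at which \eqref{old} starts to hold. The sequel \cite{CO2} bounds smoothed sums of type $\mathscr C$ pointwise and does not address these questions. They turn out to have the same answer. Define
\begin{equation}
Z(B)=\int_{-\infty}^B\e(\tha u^2)\de u,\qquad K=\max_{B\in\R}|Z(B)|=1.1706\ldots,\qquad R_q=K\sqrt{q^*}.
\end{equation}
The maximum is attained near $B=0.86$. The number $K^2=1.3704\ldots$ is the classical intensity of the first fringe in diffraction by a straight edge.

\begin{theorem}\label{main}
The following statements hold with absolute implied constants.
\begin{itemize}
\item[(i)] Let $(\alpha,\beta)\in\mathscr C(q)$ with $q\ge10$. Then $R_0(q,1)=K\sqrt q$. The support of every weak limit point of the laws of $S_N/\sqrt N$ is the whole closed disc of this radius, and
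\begin{equation}\label{edge}
P(R)\asymp R^{-6}\Big(1-\frac R{R_q}\Big)^{7/2}\qquad(1\le R\le R_q).
\end{equation}
\item[(ii)] Let $(\alpha,\beta)\in\mathscr H(q)$. Then
\begin{equation}\label{heavy}
P(R)=\mathcal T(q)R^{-4}\big(1+O(R^{-3})\big)\qquad(R\ge R_q).
\end{equation}
The range is optimal: if $\eta>0$ is fixed and $R\to\infty$ with $R\le(1-\eta)R_q$, then $\liminf R^4P(R)/\mathcal T(q)>1$.

As $R\to\infty$, the term $O(R^{-3})$ in \eqref{heavy} equals $(\mathcal A_q(R^2)+o(1))R^{-3}$, where $\mathcal A_q$ is the almost periodic function \eqref{Aq}. For all sufficiently large $q$ this term is $\Omega_\pm(R^{-3})$.
\end{itemize}
\end{theorem}

\begin{ex}
For $\alpha=\beta=\frac1{10},\frac1{14},\frac1{18},\frac1{22}$ the radii are, to three decimals, $3.702$, $4.380$, $4.967$ and $5.491$.
\end{ex}

The upper bound in (i) holds before passing to the limit.

\begin{cor}\label{finite}
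Let $(\alpha,\beta)\in\mathscr C(q)$ with $q\ge10$ and $-1<\beta<0$. Then $|S_N(x;\alpha,\beta)|\le K\sqrt{qN}$ for all $x\in\R$ and $N\ge1$. For each such pair the constant $K$ is best possible.
\end{cor}

\begin{remark}\label{small}
Part (i) omits two denominators. For $q=2$ the formula is false: we show that $R_0(2,1)\ge(1+K)\sqrt{2/3}>K\sqrt2$. For $q=6$ we prove only $K\sqrt6\le R_0(6,1)\le K\sqrt{10}$. In part (ii) we do not decide whether $\mathcal A_q$ can vanish identically for some small $q$.
\end{remark}

Theorem \ref{main} rests in part on a formula that covers all $r$ and all rational pairs at once. Let $Q$ be the denominator of $(\alpha+\frac12,\beta+\frac12)$. Identify $\R/\Z$ with $(-\frac12,\frac12]$, and define a probability measure $\nu$ on it by
\begin{equation}\label{nu}
\nu\Big(\frac12+\frac jQ\Big)=\frac1Q\prod_{p\mid Q}\Big(1-\frac1{p^2}\Big)^{-1}\prod_{p\mid\gcd(j,Q)}\Big(1-\frac1p\Big),\qquad j\in\Z/Q\Z.
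\end{equation}
Set
\begin{gather}
I_s(v,y,\mu)=v^{-1/2}\int_0^s\e\Big(\frac{\frac12yw^2-\mu w}v\Big)\de w,\qquad
\kappa_r=\sup_{v>0,\ y\in\R}|I_1I_r(v,y,1)|,\\
W_r(h)=\operatorname{area}\{(v,y)\in\R_{>0}\times\R:\ |I_1I_r(v,y,h)|>1\}.
\end{gather}
We shall see that $\kappa_r<\infty$, that $\kappa_1=K^2$, and that $W_r$ is even, continuous, and positive exactly on $(-\kappa_r,\kappa_r)$.

\begin{theorem}\label{uniform}
For each $r\ge1$ there is $c_r>0$ such that, for all $(\alpha,\beta)\in\Q^2$ and all $R^2\ge2c_r$,
\begin{equation}
M(R^2+c_r)\le P(R;r)\le M(R^2-c_r),\qquad M(u)=\frac6{\pi^2u^2}\sum_\theta\nu(\theta)W_r(u\theta).
\end{equation}
\end{theorem}

\begin{cor}\label{regimes}
Fix $r\ge1$.
\begin{itemize}
\item[(a)] If $R\to\infty$ and $R^2/q\to0$, then $P(R;r)\sim\frac6{\pi^2}(\int W_r)R^{-6}$ for pairs of either type. In particular $P(R)\sim\frac6{\pi^2}R^{-6}$, as for irrational pairs.
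\item[(b)] On $\mathscr C(q)$ we have $R_0(q,r)^2=\kappa_rq+O_r(1)$.
\item[(c)] On $\mathscr H(q)$ we have $P(R;r)=\mathcal T(q;r)R^{-4}(1+O_r(R^{-2}))$ for $R^2\ge\kappa_rq^*+c_r$. If $R\to\infty$ and $\limsup R^2/q^*<\kappa_r$, then $\liminf R^4P(R;r)/\mathcal T(q;r)>1$.
\end{itemize}
\end{cor}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s2} smooths the sharp cut-off by the heat flow. This is a continuous variant of the dynamical partition of unity of \cite{CM}. The cost is two boundary terms, which are Eichler-type integrals of theta series of weight $3/2$ (compare Zwegers \cite{Z}).
\item Section \ref{s3} obtains $\nu$ from the equidistribution of horocycles, following the approach of \cite{M,CO}.
\item Section \ref{s4} bounds the boundary terms explicitly, one cusp excursion at a time. It then shows that what they can add is less than what the main term loses against its limiting value $K\sqrt q$. This is why the radius can be found exactly. The Cornu spiral was used earlier by Lehmer \cite{L} for sharp bounds on incomplete Gauss sums.
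\item Section \ref{s5} proves Theorem \ref{uniform} and Corollary \ref{regimes}.
\item Section \ref{s6} proves Theorem \ref{main}, Corollary \ref{finite} and the claims in Remark \ref{small}.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{The error function}
Let $\Omega(z)=\int_0^ze^{-\pi u^2}\de u$ and $\Sigma=\{|\arg z|\le\pi/4\}$. Then $\Omega$ is odd, $|\Omega'|\le1$ on $\pm\Sigma$, and $Z(B)=\e(\frac18)(\frac12+\Omega(e^{-i\pi/4}B))$. For $s>0$ put
\[
E(s)=\frac{e^{-\pi s^2}}{2\pi s},\qquad m(s)=\min\{s,\ 0.215+0.6s,\ 0.721\}.
\]
The function $E$ is decreasing and convex, and $m$ is concave.

\begin{lemma}\label{erf}
For $z\in\Sigma$ we have
\begin{equation}\label{erfc}
|\tha-\Omega(z)|\le e^{-\pi\Re z^2}\min\Big\{\frac12,\frac1{2\pi|z|}\Big\},\qquad|\Omega(z)|\le0.721,\qquad|\tha+\Omega(z)|\le K.
\end{equation}
If also $\Re z^2\le0.048|z|^2$, then $|\Omega(z)|\le m(|z|)$.
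\end{lemma}

\begin{proof}
The first bound follows from
\[
\tha-\Omega(z)=\tha e^{-\pi z^2}\int_0^\infty e^{-\pi t}(z^2+t)^{-1/2}\de t,\qquad|z^2+t|\ge\max\{|z|^2,t\}.
\]
Hence $|\Omega(z)|\le\min\{|z|,\frac12+\frac1{2\pi|z|}\}\le0.721$. The third bound is the maximum principle on $\Sigma$.

For the last claim write $s=|z|$ and $\pi z^2=X+iT$. Then
\[
|\Omega(z)|^2=s^2\int_0^1\!\!\int_0^1e^{-X(u^2+w^2)}\cos(T(u^2-w^2))\de u\de w.
\]
Since $\cos t\le(1-t^2/4)^2$ and $X\ge0$, this is at most
\[
s^2\big(1-\tfrac4{45}T^2+\tfrac8{1575}T^4\big)\le s^2-0.875s^6+0.495s^{10}.
\]
The middle term of $m$ matters only for $s\in[0.53,0.85]$. On this interval let $f(s)=(0.215+0.6s)^2-s^2+0.875s^6-0.495s^{10}$. The function $f''=-1.28+26.25s^4-44.55s^8$ is concave in $s^4$ and positive at both ends, so $f$ is convex. As $f(0.68)>0.0017$ and $|f'(0.68)|<0.003$, we get $f>0$.
\end{proof}

The only numerical information on $K$ that the proofs use is $1.17\le K\le1.221$.

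\subsection{The theta function and its expansions}
Fix $x,\alpha,\beta\in\R$ and $N\ge1$, and consider the measure
\[
\Delta=N^{-1/2}\sum_{n\in\Z}\e\big(\tha(n+\beta)^2x+\alpha n\big)\,\delta_{(n+\beta)/N}.
\]
Let $\Theta_s$ be the mass of $[0,s]$, with atoms at the endpoints counted with weight $\frac12$. Then
\begin{equation}\label{STheta}
S_{\lfloor sN\rfloor}(x;\alpha,\beta)=\sqrt N\,\e(-\tha\beta^2x)\,\Theta_s+O(1+|\beta|).
\end{equation}
There is no error term if $s=1$ and $-1<\beta<0$.

Let $\Lambda$ be the unimodular lattice of vectors $(v,y)=(c/N,\,N(cx-a))$ with $a,c\in\Z$. We normalise primitive vectors by requiring $c\ge1$ or $(a,c)=(-1,0)$. To each we attach
\[
\theta=\theta(a,c)=-(a\beta+c\alpha+\tha ac)\bmod1,\qquad\theta\in(-\tha,\tha].
\]

\begin{lemma}\label{gauss}
Let $(v,y)$ be primitive with $c\ge1$. As distributions in $w$,
\begin{equation}\label{exp}
\Delta=v^{-1/2}\sum_{\mu\in\Z+\theta}\epsilon_\mu\,\e\Big(\frac{\frac12yw^2-\mu w}v\Big),
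\end{equation}
where $|\epsilon_\mu|=1$ and $\epsilon_\mu$ does not depend on $x$. Suppose that $\theta=0$ and $a\bar a-c\bar c=1$. Then $\epsilon_n=\epsilon_0\,\e(\frac12n^2x'+n\xi)$, where $x'=-\bar a/c$ and $\xi=\theta(\bar c,\bar a)$.
\end{lemma}

\begin{proof}
The sequence $g_n=\e(\frac a{2c}(n+\beta)^2+\alpha n)$ satisfies $g_{n+c}=\e(-\theta)g_n$. Expanding $\sum g_n\delta_{(n+\beta)/N}$ in a Fourier series gives \eqref{exp}, with
\[
\epsilon_\mu=c^{-1/2}\sum_{n\bmod c}g_n\,\e(\mu(n+\beta)/c).
\]
Clearly $\epsilon_{\mu+c}=\e(\beta)\epsilon_\mu$. Shifting $n$ by $k$ gives $\epsilon_{\mu+ka}=\e(-\frac{k^2a}{2c}-k\alpha-\frac{k\mu}c)\epsilon_\mu$. So $|\epsilon_\mu|$ is constant, and it equals $1$ by Parseval's identity. When $\theta=0$, the choice $k=\bar a$ gives $\epsilon_{n+1}=\e((n+\frac12)x'+\xi)\epsilon_n$.
\end{proof}

Let $\G_\sigma(w)=\sigma^{-1/2}e^{-\pi w^2/\sigma}$, and define the theta function $U(w,\sigma)=\Delta*\G_\sigma(w)$ for $\sigma>0$. If $y\ne0$, the $\mu$-th term of \eqref{exp} is a unimodular multiple of $|y|^{-1/2}\G_{iv/y}(w-\mu/y)$. Therefore
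\begin{equation}\label{Uexp}
U(w,\sigma)=|y|^{-1/2}\sum_{\mu\in\Z+\theta}\epsilon'_\mu\,\G_\tau(w-\mu/y),\qquad\tau=\sigma+iv/y,\quad|\epsilon'_\mu|=1.
\end{equation}
For $c=0$ this is the definition of $U$. Put $Y=Y_{v,y}(\sigma)=\sigma/(v^2+\sigma^2y^2)$. Taking absolute values gives
\begin{equation}\label{pointwise}
|U|\le\Big(\frac Y\sigma\Big)^{\frac14}\sum_\mu e^{-\pi Y(yw-\mu)^2},\qquad
\frac{|U_w|}{4\pi}\le\frac12\Big(\frac Y\sigma\Big)^{\frac34}\sum_\mu|yw-\mu|e^{-\pi Y(yw-\mu)^2}.
\end{equation}
By continuity in $x$, these bounds hold for $y=0$ too. Replacing $(y,\mu)$ by $(-y,-\mu)$ conjugates each Gaussian in \eqref{Uexp}. We may thus assume $y>0$ when we estimate \eqref{Uexp} term by term.

\subsection{Excursions into the cusp}
Let $Y(\sigma)$ be the maximum of $Y_{v,y}(\sigma)$ over primitive vectors. The form $v^2/\sigma+\sigma y^2$ has determinant one. Hence $Y(\sigma)\ge\sqrt3/2$, and two distinct primitive vectors satisfy $Y_{v,y}Y_{v',y'}\le1$. The open intervals $\{\sigma:Y_{v,y}(\sigma)>1\}$ are therefore disjoint. We call them \emph{excursions}. Outside them $Y(\sigma)\le1$.

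A vector with $y=0$ has an unbounded excursion. A vector with $y>0$ has an excursion exactly when $2vy=\sin2\phi$ for some $\phi\in[0,\pi/4)$. Its maximal height is then $1/\sin2\phi$, and its endpoints are
\[
\sigma_-=\frac{\sin^2\phi}{y^2}\le2v^2,\qquad\sigma_+=\frac{\cos^2\phi}{y^2}.
\]
The corresponding values of $y^2\tau$ are $e^{i(\pi/2-\phi)}\sin\phi$ and $e^{i\phi}\cos\phi$. We write
\begin{equation}\label{bomega}
b=\sqrt{\sin\phi},\qquad\omega=e^{-i(\pi/4-\phi/2)},\qquad\text{so that}\qquad\Re\omega^2=b^2,\quad\sigma_-^{1/4}=b/\sqrt y.
\end{equation}
The function $\Omega((w-\mu/y)/\sqrt\tau)$ has $w$-derivative $\G_\tau(w-\mu/y)$ and $\sigma$-derivative $\frac1{4\pi}\G_\tau'(w-\mu/y)$. In particular, if $v>0$,
\begin{equation}\label{D}
\int_0^sU(w,\sigma_-)\de w=y^{-1/2}\sum_\mu\epsilon'_\mu D_\mu,\qquad D_\mu=\Omega\Big(\frac{\omega\mu}b\Big)+\Omega\Big(\frac{\omega(sy-\mu)}b\Big).
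\end{equation}
By \eqref{erfc},
\begin{equation}\label{Dout}
|D_\mu|\le b\,\big(E(|\mu|)+E(|\mu-sy|)\big)\qquad\text{if }\mu\notin[0,sy].
\end{equation}

\subsection{The key identity}
We have $U_\sigma=\frac1{4\pi}U_{ww}$, and $\int_0^sU(w,\sigma)\de w\to\Theta_s$ as $\sigma\to0$. Hence
\begin{equation}\label{key}
\Theta_s=\int_0^sU(w,\sigma_0)\de w+J(0,\sigma_0)-J(s,\sigma_0),\qquad J(w,\sigma_0)=\frac1{4\pi}\int_0^{\sigma_0}U_w(w,\sigma)\de\sigma.
\end{equation}
The last integral converges because $\Delta$ is discrete.

\section{Invariant Measures and a Limit Theorem}\label{s3}

\subsection{The measure $\nu$}
\begin{lemma}\label{lemnu}
The measure $\nu$ is symmetric, is supported on $\frac1{q^*}\Z$, and satisfies $\nu(1/q^*)\asymp1/q$. On $\mathscr C(q)$ we have $\nu(0)=0$. On $\mathscr H(q)$ we have $Q=q^*$ and $\nu(0)=C(q)/3\ll1/q$. For $0<h\le\frac12$,
\begin{equation}\label{count}
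\nu((0,h])=h+O\big(Q^{-1}\log(2+hQ)\big).
\end{equation}
In particular $\nu((0,h])\asymp h$ for $1/q^*\le h\le\frac12$.
\end{lemma}

\begin{proof}
We have $\operatorname{lcm}(2,Q)=q^*$, and $Q$ is odd exactly for pairs of type $\mathscr C$. So $\frac12+\frac1Q\Z$ lies in $\frac1{q^*}\Z$, and it contains $0$ exactly for type $\mathscr H$. It always contains $1/q^*$, with $\gcd(j,Q)\le2$. For type $\mathscr H$, formula \eqref{nu} with $j=Q/2$ gives $\nu(0)=1/\psi(Q)$ if $4\mid Q$, and $\nu(0)=2/(3\psi(Q/2))$ otherwise. Both values equal $C(q)/3$.

Let $\nu_n$ be the uniform probability measure on $\frac12+\frac1n\Z$ modulo $1$. Then $\nu_n((0,h])=h+O(\min\{h,1/n\})$. With $\mu_{\rm M}$ the M\"obius function,
\[
\nu=\prod_{p\mid Q}(1-p^{-2})^{-1}\sum_{k\mid Q}\mu_{\rm M}(k)k^{-2}\nu_{Q/k}.
\]
Now \eqref{count} follows from $\sum_kk^{-2}\min\{h,k/Q\}\ll Q^{-1}\log(2+hQ)$.
\end{proof}

\subsection{The limit theorem}
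We use the equidistribution of long horocycles (see \cite{S} and \cite[\S2.7]{CO}). It states that if $\Gamma$ has finite index in $\SL(2,\Z)$ and $x$ has law $\lambda$, then the law of $\Gamma g_{x,N}$, where $g_{x,N}=\left(\begin{smallmatrix}1/N&Nx\\0&N\end{smallmatrix}\right)$, tends to the Haar probability measure on $\Gamma\backslash\SL(2,\R)$.

The box $\B=(0,\frac14)\times(-2,2)$ contains at most one primitive vector of a unimodular lattice. If it contains $(v,y)\in\Lambda$, define $x'$ and $\xi$ by the formulas in Lemma \ref{gauss}, choosing $\bar a$ so that $x'\in[0,1)$.

\begin{prop}\label{limit}
Restrict $\lambda$ to those $x$ for which $\Lambda$ has a primitive vector in $\B$. As $N\to\infty$, its image under $(v,y,x',\theta,\xi)$ converges weakly to the product of $\frac6{\pi^2}\de v\de y\de x'$ on $\B\times[0,1]$ with the uniform probability measure on
\[
\{(\tha+j/Q,\ \tha+j'/Q):\ j,j'\in\Z/Q\Z,\ \gcd(j,j',Q)=1\}.
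\]
The marginal law of $\theta$ is $\nu$.
\end{prop}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}-\bar a&\bar c\\c&-a\end{smallmatrix}\right)$, so that $\gamma g_{x,N}=\left(\begin{smallmatrix}x'v&*\\v&y\end{smallmatrix}\right)$. The data $(v,y,x',\gamma\bmod Q)$ form an almost everywhere continuous function of $\Gamma(Q)g_{x,N}$, defined on a set with null boundary. In these coordinates the Haar probability measure on $\SL(2,\Z)\backslash\SL(2,\R)$ is $\frac6{\pi^2}\de v\de y\de x'$. Since $\Gamma(Q)$ is normal, in the limit $\gamma\bmod Q$ is uniform and independent of $(v,y,x')$.

Coprime integers satisfy $ac\equiv a+c+1\bmod2$. Hence $\gamma$ maps the column vector $(-\alpha-\frac12,\beta+\frac12)$ to $(\frac12-\xi,\theta-\frac12)$ modulo $1$. The group $\SL(2,\Z)$ is transitive on points of exact order $Q$, which gives the joint law. Counting the admissible $j'$ gives \eqref{nu}.
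\end{proof}

\section{Growth in the Cusps}\label{s4}
In this section $\alpha$ and $\beta$ are arbitrary real numbers.

\subsection{The boundary terms}
\begin{prop}\label{boundary}
If $Y(\sigma_0)\le1$, then $|J(w,\sigma_0)|\le\sigma_0^{1/4}$ for all $w$, and
\begin{equation}\label{bulk}
|\Theta_s|\le1.132\,s\,\sigma_0^{-1/4}+2\sigma_0^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
For a primitive vector, let $\rho\in[0,\frac12]$ be the distance from $yw$ to $\Z+\theta$. It does not depend on $\sigma$. By \eqref{pointwise}, $\frac1{4\pi}|U_w|\le\frac12\sigma^{-3/4}\Phi$, where
\[
\Phi=\sum_{n\in\Z}f(Y,|n+\rho|),\qquad f(Y,t)=Y^{3/4}te^{-\pi Yt^2}.
\]
We claim that
\begin{equation}\label{half}
\Phi\le\tha\qquad\text{if }Y\ge\sqrt3/2\text{ and either }\rho\ge\tfrac13\text{ or }Y\le16.
\end{equation}
Maximising in $t$ and in $Y$ gives $f\le0.242\,Y^{1/4}$ and $f\le0.1614\,t^{-1/2}$. Also, $f$ decreases in both variables when $Yt^2\ge\frac14$.

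If $\rho\ge\frac13$, the two nearest terms contribute at most $0.1614(\sqrt3+\sqrt{3/2})<0.478$. The others have $t\ge\frac43,\frac32,\frac73,\frac52,\dots$ and contribute at most $0.013$. If $\rho\le\frac13$, the terms with $n\ne0$ have $t\ge\frac23,1,\frac53,2,\dots$. Evaluating at the ends of three intervals gives the following upper bounds, and proves \eqref{half}.
\[
\begin{array}{c|ccc}
Y&[\sqrt3/2,\,1.3]&[1.3,\,4]&[4,\,16]\\\hline
n=0&0.259&0.343&0.484\\
n\ne0&0.239&0.153&0.008
\end{array}
\]

Call an excursion \emph{deep} if its maximal height exceeds $16$ and $\rho<\frac13$. Outside deep excursions, \eqref{half} applied to the maximising vector gives $\frac1{4\pi}|U_w|\le\frac{\mathrm d}{\mathrm d\sigma}\sigma^{1/4}$. Since $Y(\sigma_0)\le1$, every excursion that meets $(0,\sigma_0)$ lies inside it. So it suffices to show that a deep excursion contributes at most $\sigma_+^{1/4}-\sigma_-^{1/4}$ to $J$. For such an excursion $b<0.177$, and
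\[
\sigma_+^{1/4}-\sigma_-^{1/4}=y^{-1/2}\big(\sqrt{\cos\phi}-b\big)>0.82\,y^{-1/2}.
\]

We integrate \eqref{Uexp} exactly across the excursion. Put $t=|yw-\mu|$ and $z_\pm=t/\sqrt{y^2\tau(\sigma_\pm)}\in\Sigma$, so that $\Re z_\pm^2=t^2$. The $\mu$-th term contributes $y^{-1/2}|\Omega(z_+)-\Omega(z_-)|$ in modulus. (A term with $t=0$ contributes nothing. If $v=0$, read $\Omega(z_-)=\frac12$.) By \eqref{erfc}, the sum of these differences over all but the nearest $\mu$ is at most
\[
(1+b)\big(E(\tfrac23)+E(1)+E(\tfrac53)+\cdots\big)<0.078.
\]
For the nearest $\mu$, we have $|z_+|\le|z_-|$ and the angle between $z_+$ and $z_-$ is at most $\pi/4$. Thus $|z_+-z_-|\le|z_-|$, and the difference is at most $\min\{|z_-|,\frac12+\frac1{2\pi|z_-|}\}\le0.721$. Since $0.721+0.078<0.82$, the bound on $J$ follows.

By Poisson summation, $\sum_ne^{-\pi Y(n+\rho)^2}$ is largest at $\rho=0$. For $Y\ge\sqrt3/2$ it is at most $1.132$. Now \eqref{pointwise} and \eqref{key} give \eqref{bulk}.
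\end{proof}

\subsection{The main term}
Part (b) of the next lemma is in substance the approximation of Fiedler--Jurkat--K\"orner \cite{FJK} and Vaughan \cite{V}. Let $\B_r=(0,\frac1{4r})\times(-\frac1{4r},\frac1{4r})$.

\begin{lemma}\label{cusp}
Let $1\le s\le r$.
\begin{itemize}
\item[(a)] If $\Lambda$ has no primitive vector in $\B_r$, then $\Theta_s=O_r(1)$.
\item[(b)] Let $(v,y)\in\B$ be primitive. Let $\mathcal M\subset(\Z+\theta)\cap[-3r,3r]$ contain every point of $\Z+\theta$ at distance less than $\frac14$ from the segment between $0$ and $sy$. Then
\[
\Theta_s=\sum_{\mu\in\mathcal M}\epsilon_\mu I_s(v,y,\mu)+O_r(\sqrt v).
\]
If $(v,y)\in\B_r$, one may take $\mathcal M=\{\theta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $Y(\sigma)>1$ throughout $[(4r)^{-2},(4r)^2]$. Then this interval lies in one excursion, whose vector has $v,|y|<\frac1{4r}$. It has $v>0$, because $c=0$ gives $y=N$. This contradicts the hypothesis, so \eqref{bulk} applies at some point of the interval.

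(b) By continuity we may assume $y\ne0$. Use \eqref{key} with $\sigma_0=\sigma_-\le2v^2$. The boundary terms are $O(\sqrt v)$ by Proposition \ref{boundary}. So is the sum of the terms $\mu\notin\mathcal M$ in \eqref{D}, by \eqref{Dout}. For $\mu\in\mathcal M$, the integral over $[0,s]$ of the $\mu$-th term of \eqref{Uexp} equals $\epsilon_\mu I_s$ at $\sigma=0$. Its $\sigma$-derivative is $O_r(v^{-3/2})$, as in \eqref{pointwise}. So it changes by $O_r(\sqrt v)$ on $[0,\sigma_-]$.
\end{proof}

\subsection{The sharp bound}
\begin{prop}\label{sharp}
Let $q_0\ge10$, let $x$ be irrational, and suppose that $|\Theta_1|>1.165\sqrt{q_0}$. Then $\Lambda$ has a primitive vector $(v,y)\in\B$.

Suppose further that this vector has $|\theta|\ge1/q_0$. Then $\theta$ lies strictly between $0$ and $y$, and $|y|\ll1/q_0$. With $b,\omega$ as in \eqref{bomega} for $(v,|y|)$, the numbers $A=|\theta|/b$ and $B=|y-\theta|/b$ satisfy $A>0.78$ and
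\begin{equation}\label{deficit}
\frac{|\Theta_1|}{\sqrt{q_0}}\le\frac{|\frac12+\Omega(\omega B)|+0.367/A}{\sqrt{1+B/A}}\le K-\frac{0.001}{\sqrt{A(A+B)}}.
\end{equation}
\end{prop}

\begin{proof}
Note that $|\Theta_1|>3.68$. For $s=1$ and $0.4\le\sigma_0^{1/4}\le\sqrt2$, the right side of \eqref{bulk} is at most $3.63$. So this range of $\sigma_0$ lies in a single excursion. Its vector satisfies
\[
|y|<\tha,\qquad p:=\sigma_-^{1/4}<0.4,\qquad0<v\le p^2.
\]
In particular it lies in $\B$. Assume $y>0$ and $|\theta|\ge1/q_0$. Let $\mu_0$ be a point of $\Z+\theta$ nearest to $y/2$, and put
\[
A=\mu_0/b,\qquad B=(y-\mu_0)/b,\qquad t=A+B,\qquad D=|\Omega(\omega A)+\Omega(\omega B)|.
\]
Then $D\le\min\{t,1.442\}$, $\sqrt y=tp$ and $\mu_0=Atp^2$. By \eqref{D}--\eqref{key} and Proposition \ref{boundary},
\begin{equation}\label{basic}
|\Theta_1|\le\frac D{tp}+(2+\mathcal R)p,\qquad\mathcal R=\sum_{\mu\ne\mu_0}\big(E(|\mu|)+E(|\mu-y|)\big).
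\end{equation}
The points $\mu\ne\mu_0$ are at distances at least $\frac12,1,\frac32,\dots$ from $y/2$. By convexity,
\[
\mathcal R\le E(\tfrac14)+2E(\tfrac34)+2E(\tfrac54)+\cdots<0.6.
\]
So the last term of the bound \eqref{basic} is at most $1.04<0.329\sqrt{q_0}$. It follows that $y\ll1/q_0$. It also follows that $y<0.3$, because $1.442/\sqrt{0.3}+1.04<3.68$.

\emph{Step 1: $\mu_0$ lies in $(0,y)$.} Since $|\mu_0|\ge1/q_0$, the first term of \eqref{basic} is at most $\sqrt{q_0}\,D\sqrt{|A|/t}$. Suppose that $\mu_0\notin(0,y)$. We use $D\le t$ together with \eqref{erfc}.
\begin{itemize}
\item If $A<0$, then $B>|A|$ and $D\le1/(\pi|A|)$. So $D^2|A|/t\le1/\pi$.
\item If $A>0$ and $t\le0.7A$, then $B\le-0.3A$ and $D\le13/(6\pi A)$. So $D^2A/t\le13/(6\pi)$.
\item If $0.7A\le t\le A$, then $D\sqrt{A/t}\le\min\{A,(\frac12+\frac1{2\pi A})/\sqrt{0.7}\}\le0.83$.
\end{itemize}
In each case $|\Theta_1|\le(0.831+0.329)\sqrt{q_0}$, contrary to the hypothesis. Hence $\mu_0=\theta\in(0,y)$ and $A,B>0$.

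The function $\mathcal E_0(u)=\sum_{n\ne0}E(|n+u|)$ is even and convex on $(-1,1)$. Therefore
\[
\mathcal R=\mathcal E_0(\theta)+\mathcal E_0(y-\theta)\le\mathcal E_0(0)+\mathcal E_0(0.3)<0.07.
\]
We obtain
\begin{equation}\label{convex}
|\Theta_1|\le\frac D{tp}+2.07p,\qquad(q_0At)^{-1/2}\le p<0.4.
\end{equation}
For a fixed $\delta\in[0,1]$, the function $\delta/p+2.07p$ is convex in $p$, and it is less than $3.33$ at $p=0.4$. If it exceeds $3.68$ somewhere on an interval ending at $0.4$, its maximum is therefore at the left endpoint. Moreover $\Re\omega^2=p^2y<0.048$, so the last claim of Lemma \ref{erf} applies to $\omega A$ and $\omega B$.

\emph{Step 2: $A>0.78$.} Suppose that $A\le0.78$, and put $t'=\max\{t,1.075\}$. By concavity of $m$, we have $D/t\le2m(t'/2)/t'\le1$. Also $p\ge(0.78\,q_0t')^{-1/2}$. Evaluating at this endpoint gives
\[
|\Theta_1|\le\sqrt{q_0}\,\sqrt{0.78/t'}\,\big(\min\{0.43+0.6t',\,1.442\}+0.266\big).
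\]
The last bracket is at most $1.165\sqrt{t'/0.78}$. By concavity it is enough to check this at $t'=1.075$ and at the corner $t'=1.686\ldots$, where it reads $1.341<1.367\ldots$ and $1.708<1.713\ldots$. This contradicts the hypothesis.

\emph{Step 3: the bound.} Put $k=|\frac12+\Omega(\omega B)|$. Then $D\le k+1/(2\pi A)$. Evaluating \eqref{convex} at its left endpoint gives the first inequality in \eqref{deficit}, because $\frac1{2\pi}+0.207<0.367$. For the second it suffices to prove
\begin{equation}\label{last}
\min\{K,\tha+m(B)\}+0.368/A\le K\sqrt{1+B/A}\qquad(A\ge0.78,\ B\ge0).
\end{equation}
The right side is concave in $1/A$, and \eqref{last} holds at $1/A=0$. So we may take $A=0.78$, where $0.368/A<0.472$. The right side is also concave in $B$. So it remains to check $B=0$ and the two corners $B=0.5375$ and $B=(K-0.715)/0.6>0.758$. These three cases follow from
\[
0.972<1.17,\qquad1.0375+0.472<1.17\sqrt{1.689},\qquad0.472<1.17\big(\sqrt{1.971}-1\big).\qedhere
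\]
\end{proof}

\section{Uniform Tail Asymptotics}\label{s5}

We first establish the properties of $W_r$. The trivial bound and \eqref{erfc} give
\begin{equation}\label{Ibound}
|I_s(v,y,\mu)|\le\min\{sv^{-1/2},\,2|y|^{-1/2}\}.
\end{equation}
If $|y|\le\frac1{2r}$, the first derivative test gives $I_1(v,y,1)\ll\sqrt v$. Together these bounds show that $\kappa_r<\infty$. Since $I_s$ is homogeneous of degree $-\frac12$ in $(v,y,\mu)$,
\begin{equation}\label{scale}
\operatorname{area}\{|I_1I_r(\cdot,\cdot,\theta)|>u\}=u^{-2}W_r(u\theta).
\end{equation}
Taking $\theta=1$ shows that, for $h>0$, we have $W_r(h)>0$ exactly when $h<\kappa_r$. Conjugation shows that $W_r$ is even. The substitution $t=y/v$ gives $W_r(0)=\frac12D_{\rm rat}(r)$. The positive level sets of the real analytic function $|I_1I_r(\cdot,\cdot,h)|^2$ are null. So $W_r$ is continuous, by \eqref{Ibound} and dominated convergence.

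\begin{proof}[Proof of Theorem \ref{uniform}]
Let $X_N=|I_1I_r(v,y,\theta)|$ if $\Lambda$ has a primitive vector $(v,y)\in\B_r$, and let $X_N=0$ otherwise. Lemma \ref{cusp} and \eqref{Ibound} give
\[
|\Theta_1\Theta_r|=X_N+O_r(1),
\]
uniformly in $x,\alpha,\beta,N$. For $u$ large in terms of $r$, the set in \eqref{scale} lies in $\B_r$. Proposition \ref{limit} then gives $\lambda\{X_N>u\}\to M(u)$. The same results show that $\Theta_1$ and $\Theta_r$ are tight. By \eqref{STheta}, the limit law of $|\Theta_1\Theta_r|$ is therefore the one that defines $P(R;r)$. The portmanteau theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regimes}]
(a) If $u\to\infty$ and $u/q\to0$, then $u\sum_\theta\nu(\theta)\delta_{u\theta}$ tends vaguely to Lebesgue measure, by Lemma \ref{lemnu}. So $M(u)\sim\frac6{\pi^2}u^{-3}\int W_r$. For $r=1$, the substitution $(t,s)=(y/v,h/v)$ gives
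\[
\int W_1=\frac13\iint_{\R^2}\Big|\int_0^1\e(\tha tw^2-sw)\de w\Big|^6\de s\de t.
\]
The double integral equals $3$ by \cite{CM}; it is $D_{\rm irr}(1)$ in \cite{CGO}.

(b) By Lemma \ref{lemnu}, $M(u)>0$ exactly when $u<\kappa_rq$.

(c) The term $\theta=0$ of $M(u)$ is $\mathcal T(q;r)u^{-2}$. It is the only term when $u\ge\kappa_rq^*$. This gives the first claim for $R^2\ge2c_r$. For smaller $R$ in the stated range, $q$ is bounded and the claim is trivial. If $u\le(1-\eta)\kappa_rq^*$, then the term $\theta=1/q^*$ is $\gg_{r,\eta}u^{-2}/q\gg_r\mathcal T(q;r)u^{-2}$.
\end{proof}

\section{The Main Theorem}\label{s6}

\subsection{The compactly supported case}
Let $(\alpha,\beta)\in\mathscr C(q)$. Every primitive vector has $\theta\in\frac12+\frac1Q\Z$ with $Q=q/2$ odd, so $|\theta|\ge1/q$. By Proposition \ref{sharp} and continuity in $x$,
\begin{equation}\label{upper}
|\Theta_1|\le K\sqrt{\max\{q,10\}}\qquad\text{for all $x$ and $N$}.
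\end{equation}
This gives the upper bounds on the radius and the inequality in Corollary \ref{finite}. The optimality claimed there follows from the lower bound that we prove next.

\emph{The lower bound in \eqref{edge}.} Let $\mu>0$ and $y=\mu+B\sqrt{v\mu}$, with $B$ bounded and $v/\mu$ small. Completing the square gives
\begin{equation}\label{fresnel}
\begin{split}
I_1(v,y,\mu)&=y^{-1/2}\,\e\Big(\frac{-\mu^2}{2vy}\Big)\Big[Z\Big(\frac{y-\mu}{\sqrt{vy}}\Big)-Z\Big(\frac{-\mu}{\sqrt{vy}}\Big)\Big]\\
&=\mu^{-1/2}\,\e\Big(\frac{-\mu^2}{2vy}\Big)\Big[Z(B)+O\big(\sqrt{v/\mu}\big)\Big].
\end{split}
\end{equation}
For $\mu=\theta\in(0,\frac16]$, the last expression also equals $\Theta_1/\epsilon_\theta$, by Lemma \ref{cusp}. Let $|Z(B_*)|=K$, let $0<\eta\le\frac12$, and let $c_0$ be a small absolute constant. Then $|\Theta_1|\ge(1-\eta/2)K/\sqrt\theta$ on the set
\begin{equation}\label{horn}
\big\{(v,\ \theta+B\sqrt{v\theta}):\ 0<v\le c_0\eta^2\theta,\ |B-B_*|\le c_0\sqrt\eta\big\},
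\end{equation}
whose area is $\asymp\theta^2\eta^{7/2}$. By Proposition \ref{limit} and Lemma \ref{lemnu},
\[
P\big((1-\eta)K/\sqrt h\big)\gg\eta^{7/2}\sum_{0<\theta\le h}\nu(\theta)\theta^2\gg\eta^{7/2}h^3\qquad(1/q\le h\le\tfrac16).
\]
For $R_q/2\le R<R_q$ take $h=1/q$. For $1\le R<R_q/2$ take $\eta=\frac12$ and $h=\min\{\frac16,K^2/(4R^2)\}$. This proves the lower bound in \eqref{edge}, and $R_0(q,1)\ge K\sqrt q$, for all $q\ge6$. Comparing with Corollary \ref{regimes}(b) as $q\to\infty$, we also get $\kappa_1=K^2$.

\emph{The upper bound in \eqref{edge}.} Theorem \ref{uniform} and Lemma \ref{lemnu} give $P(R)\ll R^{-6}$. So it remains to treat $R=(1-\eta)R_q$ with $\eta$ small.

Since $|Z|$ tends to $0$ and $1$ at $-\infty$ and $+\infty$, it attains $K$ at finitely many points $B_*$. At such a point $\Re(\bar ZZ')=0$. As $|Z'|=1$ and $Z''=2\pi iBZ'$, we get $(|Z|^2)''=2\pm4\pi B_*K$. This is not zero, because $B_*\ge K-\frac12$. So these maxima are nondegenerate.

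Suppose that $|\Theta_1|>R$ and, by symmetry, that $y>0$. Apply Proposition \ref{sharp} with $q_0=q$. It gives $0<\theta\ll1/q$. From \eqref{deficit} we read off, in turn,
\[
B/A\ll1,\qquad1/A\ll\eta,\qquad|\tha+\Omega(\omega B)|\ge K-O(\eta).
\]
Hence $B\ll1$ by \eqref{erfc}. Since $\omega=e^{-i\pi/4}+O(b^2)$ and $b=\theta/A\ll\eta$, we get $|Z(B)|\ge K-O(\eta)$. So $B=B_*+O(\sqrt\eta)$ for some $B_*$. Now $y=\theta+Bb$ and $vy=b^2\cos\phi$ give $b=\sqrt{v\theta}\,(1+O(\eta))$ and $v\ll\eta^2\theta$. Thus $(v,y)$ lies in a set \eqref{horn} with a large constant in place of $c_0$. By Proposition \ref{limit},
\[
P(R)\ll\eta^{7/2}\sum_{|\theta|\ll1/q}\nu(\theta)\theta^2\ll\eta^{7/2}q^{-3}.
\]

\emph{The support is the whole disc.} Let $0<|z_0|\le R_q$ and $\varepsilon>0$. Choose $B_0$ with $\sqrt q\,|Z(B_0)|=|z_0|$, then a small $\delta>0$, and then a small $v_0>0$. Consider the fractions $a/c$ with $\theta=1/q$ and $v_0<c/N<2v_0$. To each attach the interval of $x$ on which $y=\theta+B\sqrt{v\theta}$ with $|B-B_0|<\delta$.

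On such an interval $\epsilon_\theta$ is constant, and $\e(-\frac12\beta^2x)$ varies by $o(1)$ as $N\to\infty$. The phase $-\theta^2/(2vy)$ in \eqref{fresnel} has $B$-derivative $\asymp\sqrt{\theta/v_0}$, so it makes many turns. By \eqref{STheta}, we therefore have $|S_N/\sqrt N-z_0|\le\varepsilon$ on a fixed positive proportion of each interval.

The intervals are disjoint, and their lengths tend to zero. By Proposition \ref{limit}, they asymptotically fill the same positive proportion of every fixed interval in $\R$. Approximating the density of $\lambda$ by step functions gives $\liminf_N\lambda\{|S_N/\sqrt N-z_0|\le\varepsilon\}>0$. This proves Theorem \ref{main}(i).

\emph{The case $q=2$.} Here $\theta=\frac12$ always. Take $y=\frac32+B\sqrt{3v/2}$ and $\mathcal M=\{\frac12,\frac32\}$ in Lemma \ref{cusp}. The first line of \eqref{fresnel} gives
\[
|\Theta_1|=\sqrt{2/3}\;\big|\epsilon_{1/2}\,\e(\tfrac18)+\epsilon_{3/2}\,\e(-\tfrac1{vy})Z(B)\big|+O(\sqrt v).
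\]
The relative phase again turns rapidly with $B$. The preceding argument, with $B_0=B_*$, gives $R_0(2,1)\ge(1+K)\sqrt{2/3}$. This completes the proof of Remark \ref{small}.\qed

\subsection{Two auxiliary functions}
The second term in Theorem \ref{main}(ii) comes from the series
\begin{equation}\label{H}
H_{x'}(u)=\sum_{n\ne0}\frac{\e(\frac12n^2x'-nu)}{-2\pi in}.
\end{equation}
Its boundedness is due to Arkhipov--Oskolkov \cite{AO}, and its continuity properties were studied by Oskolkov \cite{O}. What we need follows quickly from Proposition \ref{boundary}. For rational $x'$, the derivative $1+H_{x'}'$ is a discrete measure. So $H_{x'}$ is piecewise linear, and we give it the midpoint value at each jump.

\begin{lemma}\label{lemH}
The function $H_{x'}(u)$ extends to a bounded function on $\R^2$ that is continuous at every point with $x'\notin\Q$. For every $x'$ its Fourier series is \eqref{H}.
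\end{lemma}

\begin{proof}
Let $x'=-\bar a/c$. Apply Lemma \ref{gauss} with $x=a/c$, $N=c$, $\beta=0$ and $\alpha=-a/2$. It shows that $1+H_{x'}'$ is a unimodular multiple of a translate of $\Delta$, and $\Lambda$ is spanned by $(1,0)$ and $(x',-1)$. By the heat equation and Proposition \ref{boundary},
\begin{equation}\label{Hsmooth}
|H_{x'}-H_{x'}*\G_\sigma|\le\sigma^{1/4}\qquad\text{if }Y(\sigma)\le1.
\end{equation}
For fixed $\sigma$, the Fourier series of $H_{x'}*\G_\sigma$ defines a bounded continuous function of $(x',u)\in\R^2$. Since $Y(1)=1$, we get boundedness.

For $\sigma<1$, the condition $Y(\sigma)\ge1$ says that $x'+i\sigma$ lies in a closed Ford disc. These discs touch each other and the real line only at points with rational real part. So for irrational $x_0'$ there are arbitrarily small $\sigma$ with $Y(\sigma)<1$, and this inequality persists for $x'$ near $x_0'$. By \eqref{Hsmooth}, $H_{x'}$ converges uniformly to a continuous function as $x'\to x_0'$ through rationals. We take this limit as $H_{x_0'}$.
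\end{proof}

Put $F(t)=\int_0^1\e(\frac12tw^2)\de w$, $g=|F|^{-2}$ and $T=(1+t^2)^{1/2}$.

\begin{lemma}\label{lemg}
We have $g\asymp T$, and $g(t)>g(0)=1$ for $t\ne0$. Moreover $|g'|+|g''|\gg T^{1/2}$. For each $j\ge1$, both $g^{(j)}$ and $(1/F)^{(j)}$ are $O_j(T^{1/2})$.
\end{lemma}

\begin{proof}
We have $F(-t)=\overline{F(t)}$. For $t>0$, we have $|F|<1$ and $\Im F>0$. As $t\to\infty$,
\[
F(t)=\frac{\e(1/8)}{2\sqrt t}+\frac{\e(t/2)}{2\pi it}+O(t^{-2}),\qquad g(t)=4t-\frac8\pi\sqrt t\,\sin\Big(\pi t-\frac\pi4\Big)+O(1).
\]
The derivatives of each remainder obey the same bound as the remainder. So it only remains to show that the critical points of $f=|F|^2$ are nondegenerate.

The formula $f(t)=\int_0^1\int_0^1\cos(\pi t(u^2-w^2))\de u\de w$ shows that $f''(0)<0$, and that $f'<0$ on $(0,1]$. For $t>1$, write $\bar F\e(t/2)=X_1+iX_2$. The equation $2tF'+F=\e(t/2)$ gives
\[
tf'=X_1-f,\qquad X_1'=\frac{1-X_1}{2t}-\pi X_2.
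\]
If $f'=f''=0$, then $X_1=f$, $X_2^2=f-f^2$ and $X_1'=0$. Hence $1-f=4\pi^2t^2f$. This is impossible, because $\sqrt{tf}\ge\frac12-\frac1{2\pi}$ by \eqref{erfc}.
\end{proof}

\subsection{The heavy tailed case}
We now prove Theorem \ref{main}(ii). The optimality of the range follows from Corollary \ref{regimes}(c) and $\kappa_1=K^2$. Let $R\ge R_q$. We may assume that $R$ exceeds a large absolute constant, since otherwise $q$ is bounded and \eqref{heavy} is trivial.

\emph{Step 1: an exact formula.} If $x$ is irrational and $|\Theta_1|>R$, then $\Lambda$ has a primitive vector in $\B_1$, by Lemma \ref{cusp}. Proposition \ref{sharp} with $q_0=\max\{10,q^*\}$ shows that this vector has $\theta=0$.

Put $\ell=1/v$, $t=y/v$, $H(u)=H_{x'}(u-\xi)$ and $\chi(u)=\e(tu^2/(2\ell^2))$. For any primitive vector in $\B_1$ with $\theta=0$, Lemma \ref{gauss} and an integration by parts give
\begin{equation}\label{exact}
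|\Theta_1|=|\ell^{1/2}F(t)+\ell^{-1/2}\mathcal E|,\qquad\mathcal E=\e(t/2)H(\ell)-H(0)-\int_0^\ell H\chi'\de u.
\end{equation}
By Lemma \ref{lemH}, $\mathcal E$ is an almost everywhere continuous function of $(v,y,x',\xi)$. Lemma \ref{cusp} gives $\mathcal E=O(1)$, and this bound passes to almost every point of the limit in Proposition \ref{limit}. Since $\de v\de y=\ell^{-3}\de\ell\de t$, the continuous mapping theorem gives
\begin{equation}\label{Pexact}
P(R)=\frac{6\nu(0)}{\pi^2}\;\mathbb E\int_\R\int_{4\max\{1,|t|\}}^\infty\mathbf 1\big[|\ell^{1/2}F+\ell^{-1/2}\mathcal E|>R\big]\,\frac{\de\ell}{\ell^3}\de t.
\end{equation}
Here $\mathbb E$ averages over $x'\in[0,1]$ and over $\xi=\frac12+j'/Q$ with $\gcd(j',Q/2)=1$.

The law of $\xi$ is invariant under $\xi\mapsto\xi+\frac12$, and $H$ is unchanged by $(x',\xi)\mapsto(x'+1,\xi+\frac12)$. So we may average $x'$ over $[0,2]$ instead. Each term of \eqref{H} then has mean zero. Convolving with $\G_\sigma$ and letting $\sigma\to0$ gives
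\begin{equation}\label{mean}
\mathbb E\,H(0)=0.
\end{equation}

\emph{Step 2: the threshold in $\ell$.} Put $\ell_0=R^2g(t)\asymp R^2T$. The event in \eqref{Pexact} is
\[
\ell+2\Re(\mathcal E/F)+g|\mathcal E|^2/\ell>\ell_0.
\]
It agrees with the event $\ell>\ell_0$ outside a window $|\ell-\ell_0|\ll T^{1/2}$. The event $\ell>\ell_0$ contributes $\frac12R^{-4}\int|F|^4=R^{-4}\log2$ to the double integral, which yields $\mathcal T(q)R^{-4}$. The windows with $|t|>R$ contribute $O(R^{-15/2})$. Replacing $\ell^{-3}$ by $\ell_0^{-3}$ in the other windows costs $O(R^{-8})$.

Since $H$ has a bounded primitive, $\int_0^\ell H\chi'\ll T^2/\ell$. So for $|t|\le R$ our event lies between the two events $\ell+h_t(\ell)>\ell_0\pm\delta(t)$, where
\[
h_t(u)=2\Re\frac{\e(t/2)H(u)-H(0)}{F(t)},\qquad\delta(t)=c_1T^{3/2}R^{-2},
\]
and $c_1$ is a large absolute constant. Note that $\int\delta\,\ell_0^{-3}\de t\ll R^{-8}$.

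Let $\Psi(u)=\frac12-\{u\}$. For a bounded function $h$ of period $1$, summing over the integer part of $\ell$ gives
\begin{align*}
\int_\R\big(\mathbf 1[\ell+h(\ell)>z]-\mathbf 1[\ell>z]\big)\de\ell&=\int_0^1\big(\lceil u+h(u)-z\rceil-\lceil u-z\rceil\big)\de u\\
&=\int_0^1h+\int_0^1\Psi(u+h(u)-z)\de u,
\end{align*}
provided that $u+h(u)-z\notin\Z$ for almost all $u$. We apply this with $h=h_t$ and $z=\ell_0\pm\delta$. The proviso holds for almost all $t$, because
\[
\varphi_\pm(t)=u+h_t(u)-R^2g(t)\mp\delta(t)
\]
is a nonconstant analytic function of $t$. By \eqref{mean}, $\mathbb E\int_0^1h_t=0$. Hence, up to an error $O(R^{-7/2})$, the quantity $R^4P(R)/\mathcal T(q)-1$ lies between the two numbers
\begin{equation}\label{Jpm}
\frac1{R^2\log2}\;\mathbb E\int_0^1\int_{-R}^R\frac{\Psi(\varphi_\pm(t))}{g(t)^3}\de t\de u.
\end{equation}

\emph{Step 3: stationary phase.} Insert the boundedly convergent series $\Psi(u)=\sum_{k\ge1}\Im\e(ku)/(\pi k)$. By Lemmas \ref{lemH} and \ref{lemg}, uniformly in $u,x',\xi$,
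\[
|\varphi_\pm'|+|\varphi_\pm''|\gg R^2T^{1/2},\qquad\varphi_\pm^{(j)}\ll R^2T^{1/2}\quad(j=1,2,3).
\]
Each unit interval thus splits into $O(1)$ pieces on which either the first or the second derivative is $\gg R^2T^{1/2}$ in modulus. By integration by parts or van der Corput's lemma, the integral of $g^{-3}\e(k\varphi_\pm)$ over the interval is $O(T^{-3}k^{-1/2}R^{-1})$. Summing over the intervals and over $k$ shows that \eqref{Jpm} is $O(R^{-3})$. This proves \eqref{heavy}.

The same bound lets us apply the stationary phase formula term by term. Let $t_j$ run over the critical points of $g$, and put $b_k(t)=\mathbb E\int_0^1\e(k(u+h_t(u)))\de u$. Both numbers \eqref{Jpm} equal $(\mathcal A_q(R^2)+o(1))R^{-3}$, where
\begin{equation}\label{Aq}
\mathcal A_q(z)=\frac1{\pi\log2}\sum_j\sum_{k\ge1}\frac{\Im\big[b_k(t_j)\,\e\big(-kg(t_j)z-\frac18\operatorname{sgn}g''(t_j)\big)\big]}{k^{3/2}\,g(t_j)^3\,|g''(t_j)|^{1/2}}.
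\end{equation}
The series converges absolutely by Lemma \ref{lemg}. So $\mathcal A_q$ is almost periodic with mean zero.

\emph{Step 4: $\mathcal A_q$ does not vanish for large $q$.} Since $g(t)>1$ for $t\ne0$, the frequencies $\pm1$ in \eqref{Aq} arise only from $t_j=0$ and $k=1$. So it suffices to show that $b_1(0)\ne0$. Put $V_{x'}(u)=\e(u+2\Re H_{x'}(u))$. Then
\[
b_1(0)=\mathbb E\Big[\overline{V_{x'}(-\xi)}\int_0^1V_{x'}(u)\de u\Big].
\]
As $Q\to\infty$, the points $\xi$ equidistribute modulo $1$, by the usual count of coprime integers in an interval. For irrational $x'$ the function $V_{x'}$ is continuous. By dominated convergence,
\begin{equation}\label{positive}
\lim_{q\to\infty}b_1(0)=\int_0^1\Big|\int_0^1V_{x'}(u)\de u\Big|^2\de x'.
\end{equation}
The inner integral is continuous in $x'$, because $x'\mapsto H_{x'}$ is continuous into $L^2$.

Take $x'=\frac14$. The measure $1+H'_{1/4}$ has masses $\frac12\e(\frac18),\ \frac12,\ -\frac12\e(\frac18),\ \frac12$ at $0,\frac14,\frac12,\frac34$. Since $H_{1/4}$ is odd, $V_{1/4}(u)=\e(-u\pm\sqrt2/4)$ for almost all $u$ with $0<\pm u<\frac12$. Hence
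\[
\int_0^1V_{1/4}(u)\de u=\frac2\pi\sin\frac\pi{\sqrt2}\ne0.
\]
So \eqref{positive} is positive, and $\mathcal A_q\not\equiv0$ for all large $q$. A real almost periodic function of mean zero that is not identically zero has positive upper limit and negative lower limit at infinity. This gives the $\Omega_\pm$ statement and completes the proof.\qed

\end{document}
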